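\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\BR}{BR}
\newcommand{\NR}{M_{\mathrm{NR}}}
\newcommand{\NSR}{M_{\mathrm{NSR}}}
\newcommand{\fav}{\varphi^{+}}

\begin{document}

\title{Worst-Case Outcomes and the Pareto Optimality of Learning Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A learning algorithm for a repeated game is Pareto optimal if no other algorithm does as well against every strategic opponent and better against some. \citet{ACS24} characterized this property for no-regret algorithms whose menu of attainable outcomes is a polytope. They conjectured that the polytope restriction is unnecessary and left the general case open. This paper gives a necessary and sufficient condition for arbitrary menus, which takes an explicit form for polytopal menus with any amount of regret. It also resolves the conjecture. The conjectured condition is always sufficient, but it fails to be necessary in every game in which some no-regret algorithm violates it. These games include almost every game with at least three actions for the learner and no pure saddle point.
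\end{abstract}

\section{Introduction}

A recent literature treats the choice of a learning algorithm as an act of commitment. A bidder who delegates to a no-regret algorithm, for instance, commits to a way of responding to the seller's prices, and a patient seller can plan around that response \citep{BMSW18}. The same is true in general two-player games \citep{DSS19}. If the learner does not know her opponent's payoffs, there is typically no best algorithm. She can still insist on one that is \textit{Pareto optimal}, so that no alternative serves her at least as well against every opponent and strictly better against some.

\citet{ACS24} introduced this criterion and showed that it depends only on an algorithm's \textit{menu}, the convex set of long-run outcomes that an opponent can induce. Their main theorem concerns no-regret algorithms whose menus are polytopes. Such an algorithm is Pareto optimal if and only if the learner's worst outcomes in its menu are exactly her worst outcomes in the menu of a no-swap-regret algorithm. They conjectured that the restriction to polytopes is unnecessary. They also observed that algorithms with high regret can be Pareto optimal, and posed the extension of their characterization to all menus as an open problem.

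This paper answers both questions. First, Pareto optimality is characterized for arbitrary menus. A menu is Pareto optimal if and only if it contains the learner's favorite outcome and every attempt to cut off some of its worst outcomes \textit{unravels}: finitely many rounds of an explicit elimination procedure leave a set that no algorithm can implement. Second, for polytopal menus with any amount of regret, the procedure can be dispensed with. Such a menu is Pareto optimal if and only if it contains the favorite outcome and the opponent can \textit{force} each of its worst vertices with stationary play. Third, the conjecture is true in one direction and false in the other. Sharing the worst outcomes of a no-swap-regret algorithm always suffices for Pareto optimality. Yet in every game, the set of worst outcomes of \textit{any} no-regret algorithm can be approximated arbitrarily well by that of a Pareto-optimal no-regret algorithm. The conjecture therefore survives only in games where its condition holds automatically.

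A single monotonicity property drives the results. Order the opponent's possible payoff functions by adding multiples of the learner's own payoff, so that they run from hostile to friendly. One menu improves on another for the learner exactly when the opponent's loss from the change falls along each such line. At the friendly end, the opponent picks the learner's favorite outcome and loses nothing. At the hostile end, he picks one of her worst outcomes. If that outcome cannot be withdrawn, he loses nothing there either, and so no opponent in between can lose. The menu is thus pinned down from the bottom up. When the menu is curved, the outcomes pinned down in this way may accumulate at a \textit{different} worst outcome, which then cannot be withdrawn either. This feedback is impossible in a polytope, and it is what overturns the conjecture.

Section \ref{sec_model} sets out the model and the monotonicity property. Sections \ref{sec_general}, \ref{sec_poly}, and \ref{sec_nr} study general, polytopal, and no-regret menus. Section \ref{sec_discuss} reviews related work and the limits of the analysis. Appendix \ref{app} contains the proofs.

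\section{Modeling framework}\label{sec_model}

The model is that of \citet{ACS24}. An optimizer (he) and a learner (she) repeatedly play a game with finite action sets $A$ and $B$, respectively, each with at least two elements. A \textbf{profile} is an element of $\Phi:=\Delta(A\times B)$. The product of $x\in\Delta(A)$ and $y\in\Delta(B)$ is written $x\otimes y$, and pure actions are identified with point masses. The learner's payoff is a fixed vector $\ell\in\mathbb{R}^{A\times B}$, and $\ell(x,y):=\ell\cdot(x\otimes y)$. The optimizer's payoff, or \textbf{type}, is an arbitrary vector $u\in\mathbb{R}^{A\times B}$. As in the original model, $\ell$ has a unique maximizer $(a^+,b^+)$. The profile $\fav:=a^+\otimes b^+$ is the learner's \textbf{favorite}.

\subsection{Algorithms and menus}

For each horizon $T$, a learning algorithm maps the optimizer's past mixed actions to a mixed action of the learner. Consider the convex hull of the averages $\frac1T\sum_{t=1}^T x_t\otimes y_t$ that the optimizer can induce. The algorithm is \textit{consistent} if these sets converge in the Hausdorff metric as $T\to\infty$, and the limit is its \textit{asymptotic menu}. All algorithms are taken to be consistent.

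\begin{definition}
A \textbf{menu} is a closed convex set $M\subseteq\Phi$ such that, for every $x\in\Delta(A)$, the set
\[M(x):=M\cap\{x\otimes y: y\in\Delta(B)\}\]
is non-empty.
\end{definition}

For a non-empty compact convex set $M\subseteq\Phi$, define
\[h_M(u):=\max_{\varphi\in M}u\cdot\varphi \quad\text{and}\quad V(M,u):=\max\{\ell\cdot\varphi:\varphi\in M,\ u\cdot\varphi=h_M(u)\}.\]
These are the two players' payoffs when type $u$ selects from $M$ and breaks ties in the learner's favor. Two results of \citet{ACS24} reduce the study of algorithms to the study of menus. By their Theorem 3.3, which rests on \citet{Blackwell56}, a closed convex set is the asymptotic menu of some algorithm if and only if it is a menu in the sense above. By their Lemma 3.1, an algorithm with menu $M$ earns the long-run average payoff $V(M,u)$ against a best-responding optimizer of type $u$.

\subsection{Pareto optimality}

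Write $N\succeq M$ if $V(N,u)\ge V(M,u)$ for every type $u$.

\begin{definition}
The set $N$ \textbf{dominates} $M$ if $N\succeq M$ and $V(N,u)>V(M,u)$ for some $u$. A menu is \textbf{Pareto optimal} if no menu dominates it.\footnote{\citet{ACS24} show that it is equivalent to require a strict gain on a set of types of positive measure.}
\end{definition}

The learner's guarantee under $M$ and the \textbf{worst face} of $M$ are
\[w(M):=\min_{\varphi\in M}\ell\cdot\varphi \quad\text{and}\quad M^-:=\{\varphi\in M:\ell\cdot\varphi=w(M)\}.\]
Every menu satisfies $w(M)<\ell\cdot\fav$, because it contains a profile in which the optimizer does not play $a^+$.

\subsection{Dominance and the optimizer's payoff}

The type $u+t\ell$ is friendlier to the learner the larger is $t$. The first result restates the learner's ranking in terms of the optimizer's payoff along such lines of types.

\begin{proposition}[Dominance and monotone losses]\label{prop_mono}
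Let $M,N\subseteq\Phi$ be non-empty, compact, and convex. Then $N\succeq M$ if and only if, for every $u$, the loss $h_M(u+t\ell)-h_N(u+t\ell)$ is non-increasing in $t\in\mathbb{R}$.
\end{proposition}

Examining the two ends of each line gives the main tool of the paper.

\begin{proposition}[The best and worst outcomes]\label{prop_ends}
Let $M,N\subseteq\Phi$ be non-empty, compact, and convex. If $\fav\notin M$, then $\conv(M\cup\{\fav\})$ dominates $M$. If $\fav\in M$ and $N\succeq M$, then the following hold.
\begin{enumerate}
\item $\fav\in N\subseteq M$, and $N$ dominates $M$ unless $N=M$.
\item If $N$ contains a maximizer of $u$ over $M^-$, then $h_N(u+t\ell)=h_M(u+t\ell)$ for all $t\in\mathbb{R}$.
\item If $M^-\subseteq N$, then $N=M$.
\end{enumerate}
\end{proposition}

Once the favorite is on offer, the learner can improve a menu only by shrinking it, and any improvement must withdraw one of her worst outcomes.

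\section{General menus}\label{sec_general}

This section places no restriction on the shape of the menu or on the learner's regret.

\subsection{Pareto-optimal menus}

Fix a menu $M$ containing $\fav$, and suppose the learner withdraws everything outside a compact convex set $C$ with $\fav\in C\subseteq M$. Type $u$ then loses
\[g_C(u):=h_M(u)-h_C(u)\ge 0.\]
By Proposition \ref{prop_mono}, an improvement contained in $C$ must cost type $u$ at least as much as $C$ costs any friendlier type $u+t\ell$. The profiles compatible with this requirement are
\begin{equation}\label{eq_E}
E(C):=\{\varphi\in M: u\cdot\varphi\le h_M(u)-g_C(u+t\ell)\ \text{ for all $u$ and all $t\ge0$}\}.
\end{equation}
The set $E(C)$ is compact and convex, and $\fav\in E(C)\subseteq C$ (see Appendix \ref{app_general}). The new withdrawals cause new losses, so the step is repeated. Let $E^k$ denote the $k$-fold iterate of $E$.

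\begin{definition}
A \textbf{cut} of $M$ is a set $C=M\cap H$, where $H$ is a closed halfspace that contains $\fav$ but does not contain all of $M^-$. The cut \textbf{unravels} if $E^k(C)$ fails to be a menu for some finite $k\ge0$.
\end{definition}

Thus, a cut unravels if the learner is eventually left without a response to some mixed action of the optimizer.

\begin{proposition}[Characterization of Pareto-optimal menus]\label{prop_general}
A menu $M$ is Pareto optimal if and only if it contains $\fav$ and every cut of $M$ unravels. If $\fav\in M$ and a cut $C$ does not unravel, then $\bigcap_k E^k(C)$ is a menu that dominates $M$, and it is the largest such menu contained in $C$.
\end{proposition}

The result replaces a search over all competing algorithms with a search over halfspaces. When a menu is dominated, it also constructs an improvement.

\subsection{Locality and existence}

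Although dominance compares payoffs against all types, only an arbitrarily thin layer at the bottom of a menu matters.

\begin{proposition}[Locality]\label{prop_local}
Let $M$ and $M'$ be menus that contain $\fav$. Suppose that, for some $\tau>w(M)$, they contain the same profiles with $\ell\cdot\varphi\le\tau$. Then $M$ is Pareto optimal if and only if $M'$ is.
\end{proposition}

Section \ref{sec_nr} shows that the result is sharp: it fails for $\tau=w(M)$. The next result shows that the learner loses nothing by confining attention to Pareto-optimal algorithms.

\begin{proposition}[Complete class]\label{prop_complete}
For every menu $M$, there is a Pareto-optimal menu $N$ with $N\succeq M$.
\end{proposition}

\section{Polytopal menus}\label{sec_poly}

For many menus, it is enough to know which outcomes the optimizer can force with stationary play.

\begin{definition}
A profile $p\in M$ is \textbf{forced} in the menu $M$ if
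\[\inf_{x\in\Delta(A)}\ \max_{\varphi\in M(x)}\|\varphi-p\|=0.\]
\end{definition}

In words, there are mixed actions to which all of the learner's permitted responses produce an outcome arbitrarily close to $p$. Since menus are closed, a forced profile belongs to every menu contained in $M$.

\begin{proposition}[Forced profiles and Pareto optimality]\label{prop_forced}
Let $M$ be a menu that contains $\fav$.
\begin{enumerate}
\item If every extreme point of $M^-$ is forced, then $M$ is Pareto optimal.
\item If $M$ is Pareto optimal, then every extreme point of $M^-$ is either forced or a limit of extreme points of $M$ that lie outside $M^-$.
\item If $M$ is Pareto optimal and $M^-$ is a single profile, then that profile is forced.
\end{enumerate}
\end{proposition}

A polytope has finitely many extreme points, so the second alternative in part 2 cannot occur. Together with Proposition \ref{prop_ends}, this yields an explicit characterization that makes no reference to regret.

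\begin{corollary}[Characterization of Pareto-optimal polytopal menus]\label{cor_poly}
Suppose the menu $M$ is a polytope, or that its worst face is a single profile. Then $M$ is Pareto optimal if and only if it contains $\fav$ and every extreme point of $M^-$ is forced.
\end{corollary}

High-regret Pareto-optimal menus were first exhibited by \citet{ACS24}. The corollary makes such menus easy to recognize.

\begin{example}
Fix $y\in\Delta(B)$ and let $M_y:=\conv(\{\fav\}\cup\{a\otimes y:a\in A\})$. In every profile of $M_y$, the learner plays $y$ conditional on any action other than $a^+$. Hence, $M_y(x)=\{x\otimes y\}$ for all $x\ne a^+$. Every $a\otimes y$ is therefore forced, including $a^+\otimes y$, which is a limit of such profiles. So $M_y$ is Pareto optimal for every $y$, even if $y$ is a strictly dominated action.
\end{example}

\section{No-regret menus}\label{sec_nr}

This section turns to the conjecture of \citet{ACS24}.

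\subsection{Environment}

Let $\BR(x)\subseteq B$ be the set of the learner's best replies to $x$. As in the original model, it is now assumed that every action that is a best reply to some $x$ is the unique best reply to some $x'$. Let $x_\varphi$ denote the marginal of $\varphi$ on $A$, and define
\[\NR:=\{\varphi\in\Phi:\ell\cdot\varphi\ge\max_{b\in B}\ell(x_\varphi,b)\}
\quad\text{and}\quad
\NSR:=\conv\{x\otimes b: b\in\BR(x)\}.\]
Both sets are polytopes and menus, and $\fav\in\NSR\subseteq\NR$. An algorithm has no regret exactly when its menu is contained in $\NR$. Call such a menu a \textbf{no-regret menu}.

\citet{ACS24} show that $\NSR$ is the menu of every no-swap-regret algorithm and is contained in every no-regret menu.\footnote{The containment is verified again in Appendix \ref{app_suff}.} It follows that all no-regret menus have the same guarantee,
\[v:=\min_{x\in\Delta(A)}\max_{b\in B}\ell(x,b),\]
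and that their worst faces lie between $\NSR^-$ and $\NR^-$. A strategy $x$ attaining $v$ is called a minimax strategy. The conjecture states that a no-regret menu $M$ is Pareto optimal if and only if $M^-=\NSR^-$.

\subsection{Sufficiency}

One direction of the conjecture holds for all menus.

\begin{proposition}[No regret: sufficiency]\label{prop_suff}
Every no-regret menu $M$ with $M^-=\NSR^-$ is Pareto optimal. Consequently, every no-regret menu is a Hausdorff limit of Pareto-optimal no-regret menus.
\end{proposition}

Propositions \ref{prop_ends} and \ref{prop_complete} add that every dominated no-regret algorithm is dominated by a Pareto-optimal algorithm that also has no regret.

\subsection{Failure of necessity}

The other direction fails already in a game with three actions for each player.

\begin{example}\label{ex_counter}
Let $A=B=\{1,2,3\}$. The learner earns $2$ at $(1,1)$, earns $1$ at $(2,2)$ and $(3,3)$, and earns $0$ otherwise. Write $\delta_{ab}$ for the point mass on $(a,b)$, so that $\fav=\delta_{11}$. The unique minimax strategy is $x^*=(\frac15,\frac25,\frac25)$, with $v=\frac25$, and $\NSR^-=\{x^*\otimes y:y\in\Delta(B)\}$. The profiles
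\[p:=\tfrac15(\delta_{11}+2\delta_{23}+2\delta_{32})\quad\text{and}\quad r:=\tfrac15(\delta_{12}+2\delta_{21}+2\delta_{33})\]
have marginal $x^*$ and yield the learner $\frac25$, so they belong to $\NR$. Let $M$ be the convex hull of $\NSR$ and the parabolic arc
\[c(s):=(1-s)p+(s-s^2)r+s^2\fav,\qquad s\in[0,1].\]
Then $M$ is a no-regret menu. Its worst face is $\conv(\NSR^-\cup\{p\})$, which differs from $\NSR^-$ because $p$ is not a product.

Nevertheless, $M$ is Pareto optimal. Suppose $N\succeq M$ is a menu. Then $N\subseteq M$, so $N$ has no regret and contains $\NSR$. Define $u$ by $u\cdot\varphi:=\varphi(1,2)-\varphi(2,2)$. Because $u\cdot p=0$ and $u\cdot(x^*\otimes y)=-y(2)/5$, the profile $x^*\otimes1\in N$ maximizes $u$ over $M^-$. By part 2 of Proposition \ref{prop_ends}, $N$ contains a maximizer of $u-\tau\ell$ over $M$ for every $\tau$. For large $\tau$, the function $u\cdot\varphi-\tau(\ell\cdot\varphi-v)$ is non-positive at each vertex of $\NSR$. Along the arc, it equals
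\[\tfrac15\left(s-(1+8\tau)s^2\right),\]
which has a strictly positive maximum at $s=1/(2+16\tau)$ and nowhere else. Hence, $c(1/(2+16\tau))\in N$ for all large $\tau$. Letting $\tau\to\infty$ gives $p\in N$. Thus $M^-\subseteq N$, and $N=M$ by part 3 of Proposition \ref{prop_ends}.
\end{example}

The learner would like to withdraw $p$. To do so, she must also withdraw the nearby part of the arc. But that part is selected by types who, if they were more hostile still, would be nearly content with $x^*\otimes1$, an outcome she cannot withdraw. The main result of this section shows that the same device can protect almost any set of worst outcomes.

\begin{proposition}[No regret: worst faces of Pareto-optimal menus]\label{prop_faces}
Suppose $\NR^-\neq\NSR^-$. For every finite subset $Q$ of the relative interior of $\NR^-$, there is a Pareto-optimal no-regret menu whose worst face is $\conv(\NSR^-\cup Q)$. The menu can be taken to be semialgebraic.
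\end{proposition}

Every compact convex set between $\NSR^-$ and $\NR^-$ is a limit of sets of this form. Moreover, if $Q\not\subseteq\NSR^-$, then the polytope $\conv(\NSR\cup Q)$ has the same worst face and is dominated, by Corollary \ref{cor_poly}. So no condition on the worst face alone can characterize Pareto optimality in such a game. The status of the conjecture can now be stated game by game.

\begin{corollary}[Resolution of the conjecture]\label{cor_conj}
If $\NR^-=\NSR^-$, then every no-regret menu is Pareto optimal. Otherwise, there is a Pareto-optimal no-regret menu $M$ with $M^-\ne\NSR^-$.
\end{corollary}

The second case is the typical one when the optimizer must randomize to hold the learner down.

\begin{proposition}[No regret: games in which the conjecture fails]\label{prop_generic}
If $|B|\ge3$ and the minimax strategy is unique and not pure, then $\NR^-\ne\NSR^-$.
\end{proposition}

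In particular, for $|B|\ge 3$ the conjecture fails for almost every $\ell$ that has no pure saddle point.\footnote{The matrices with unique optimal strategies form an open dense set \citep{BKS50}. Its complement is semialgebraic and hence Lebesgue null. If the entries of $\ell$ are distinct, a pure minimax strategy and its best reply form a saddle point.}

\section{Discussion and related literature}\label{sec_discuss}

This paper identifies the learning algorithms that are undominated against an opponent with unknown payoffs. Apart from the requirement that the favorite outcome be offered, the answer depends only on the shape of the menu near its worst face. For polytopes, the test is whether the worst vertices are forced. For curved menus, a worst outcome may be protected without being forced. The general test in Proposition \ref{prop_general} is recursive and ranges over a continuum of cuts, and it is not claimed to be a decision procedure. The results also do not determine the games in which multiplicative weights is dominated. They do show that computing its worst face cannot, by itself, establish that it is dominated through a theorem about all no-regret menus.

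The closest work is \citet{ACS24}, who introduced the model, the reduction to menus, and the menu $\NSR$. Their characterization is the special case of Corollary \ref{cor_poly} in which the menu has no regret. Two of their ideas reappear here. They compare menus through a lemma on planar convex curves, for which Proposition \ref{prop_mono} is a substitute that requires no polyhedrality. They also improve a polytope by deleting one of its worst vertices, an argument adapted in part 2 of Proposition \ref{prop_forced}. \citet{ACMMSS25} extend the Pareto optimality of swap-regret minimization to polytope games, and \citet{ACS25} study the best menu for a learner who has a prior over types. Both are concerned with particular menus and not with the class of all undominated ones.

The methods come from mechanism design. Representing a menu by the agent's convex indirect utility follows \citet{Rochet87}, and Proposition \ref{prop_mono} is an application of the envelope theorem \citep{MS02}. \citet{MV07} use that representation to study undominated mechanisms for a multi-good monopolist, and \citet{Kleiner22} uses it for multidimensional delegation. Finally, computing a largest fixed point by iterating a monotone operator on sets is a familiar device in repeated games \citep{APS90}.

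\appendix

\section{Proofs}\label{app}

Say that type $u$ \textit{chooses} $\varphi$ from a compact convex set $S$ if $\varphi$ maximizes $(u\cdot\varphi,\ell\cdot\varphi)$ lexicographically over $S$. In that case, $V(S,u)=\ell\cdot\varphi$. The profiles chosen by $u$ form a face of $S$, so one of them is an extreme point. Let $S_{\ge\sigma}:=\{\varphi\in S:\ell\cdot\varphi\ge\sigma\}$. Two observations about compact convex sets $S$ and $S'$ are used repeatedly.
\begin{enumerate}
\item[(O1)] If $S'\subseteq S$ contains a profile that $u$ chooses from $S$, then $V(S',u)=V(S,u)$.
\item[(O2)] If $S$ and $S'$ contain the same profiles with $\ell\cdot\varphi\le\tau$ and $V(S,u)<\tau$, then $V(S',u)=V(S,u)$.
\end{enumerate}
The first is immediate. For the second, let $u$ choose $\varphi$ from $S$, so that $\varphi\in S'$. If some $\psi\in S'$ were lexicographically better, then the points of $(\varphi,\psi]$ near $\varphi$ would be better too, and they would belong to $S$.

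\subsection{Proof of Proposition \ref{prop_mono}}

The function $t\mapsto h_M(u+t\ell)$ is finite and convex. The subdifferential of $h_M$ at a type is the set of that type's maximizers over $M$. Hence, the right derivative of the function at $t$ is $V(M,u+t\ell)$ \citep[Theorem 23.4 and Corollary 23.5.3]{Rockafellar70}. The same holds for $N$. The loss is therefore absolutely continuous on bounded intervals, with right derivative
\[V(M,u+t\ell)-V(N,u+t\ell).\]
If $N\succeq M$, this derivative is non-positive, so the loss is non-increasing. Conversely, if the loss is non-increasing, evaluating the derivative at $t=0$ gives $V(N,u)\ge V(M,u)$.

\subsection{Proof of Proposition \ref{prop_ends}}

Suppose $\fav\notin M$ and let $M':=\conv(M\cup\{\fav\})$. If $\fav$ maximizes $u$ over $M'$, then $V(M',u)=\ell\cdot\fav>V(M,u)$. This occurs for $u=\ell$. Otherwise, $u$ has the same maximizers over $M'$ as over $M$. So $M'$ dominates $M$.

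Now suppose $\fav\in M$ and $N\succeq M$. Write $g:=h_M-h_N$.

For part 1, $V(N,\ell)\ge V(M,\ell)=\ell\cdot\fav$ implies $\fav\in N$. Fix $u$. For large $t$, the profile $\fav$ maximizes $u+t\ell$ over all of $\Phi$, so $g(u+t\ell)=0$. Proposition \ref{prop_mono} then gives $g(u)\ge0$. Since $u$ was arbitrary, $N\subseteq M$. If $N$ does not dominate $M$, then $M\succeq N$, and the same argument gives $M\subseteq N$.

For part 2, let $p\in N$ maximize $u$ over $M^-$, and write $w:=w(M)$. For $t<0$, let $\varphi_t$ maximize $u+t\ell$ over $M$. Then
\[0\le g(u+t\ell)\le (u+t\ell)\cdot(\varphi_t-p)=u\cdot(\varphi_t-p)-|t|(\ell\cdot\varphi_t-w)\le u\cdot(\varphi_t-p).\]
These inequalities show that $|t|(\ell\cdot\varphi_t-w)$ is bounded. Every limit point of $\varphi_t$ as $t\to-\infty$ thus lies in $M^-$, and so $\limsup_{t\to-\infty}u\cdot(\varphi_t-p)\le0$. Hence, $g(u+t\ell)\to0$ as $t\to-\infty$. Being non-negative and non-increasing in $t$, it is identically zero.

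For part 3, if $M^-\subseteq N$, then part 2 applies to every $u$. So $h_N=h_M$ and $N=M$.

\subsection{Proof of Proposition \ref{prop_general}}\label{app_general}

The proof first records four properties of the operator $E$. Let $\fav\in M$, and let $C$ and $C'$ be compact convex subsets of $M$ that contain $\fav$.
\begin{enumerate}
\item[(a)] $E(C)$ is compact and convex, and $\fav\in E(C)\subseteq C$. Taking $t=0$ in \eqref{eq_E} gives $u\cdot\varphi\le h_C(u)$ for all $u$, and hence $E(C)\subseteq C$. For $t\ge 0$,
\[g_C(u+t\ell)\le\left(h_M(u)+t\,\ell\cdot\fav\right)-(u+t\ell)\cdot\fav=h_M(u)-u\cdot\fav,\]
and hence $\fav\in E(C)$.
\item[(b)] If $C\subseteq C'$, then $g_C\ge g_{C'}$, so $E(C)\subseteq E(C')$.
\item[(c)] By \eqref{eq_E}, $g_{E(C)}(u)\ge g_C(u+t\ell)$ for all $u$ and all $t\ge0$.
\item[(d)] If $C\succeq M$, then $E(C)=C$. Indeed, by Proposition \ref{prop_mono}, each $\varphi\in C$ satisfies $u\cdot\varphi\le h_M(u)-g_C(u)\le h_M(u)-g_C(u+t\ell)$ for $t\ge0$.
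\end{enumerate}

Suppose that $\fav\in M$ and that the cut $C$ does not unravel. The sets $C_k:=E^k(C)$ form a decreasing sequence of menus containing $\fav$. Let $C_\infty$ be their intersection. For each $x$, the sets $C_k(x)$ are non-empty, compact, and nested, so $C_\infty$ is a menu. By compactness, $h_{C_k}\to h_{C_\infty}$ pointwise. Passing to the limit in (c) gives $g_{C_\infty}(u)\ge g_{C_\infty}(u+t\ell)$ for all $u$ and $t\ge0$. By Proposition \ref{prop_mono}, $C_\infty\succeq M$. Since $C_\infty\subseteq C\ne M$, Proposition \ref{prop_ends} shows that $C_\infty$ dominates $M$. If a menu $N\subseteq C$ also dominates $M$, then $\fav\in N$, and (b) and (d) give $N\subseteq C_k$ for all $k$. So $C_\infty$ is the largest such menu. A Pareto-optimal menu must contain $\fav$ by Proposition \ref{prop_ends}, so the stated conditions are necessary.

For sufficiency, suppose that $\fav\in M$ and that a menu $N$ dominates $M$. By Proposition \ref{prop_ends}, $\fav\in N\subseteq M$ and some $p\in M^-$ lies outside $N$. Choose a closed halfspace $H$ that contains $N$ but not $p$. Then $C:=M\cap H$ is a cut. By (b) and (d), every $E^k(C)$ contains $N$ and is therefore a menu. So $C$ does not unravel.

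\subsection{Proof of Proposition \ref{prop_local}}

The two menus have the same guarantee $w$ and the same worst face, so the hypothesis is symmetric. It thus suffices to show that $M'$ is dominated whenever $M$ is. Lowering $\tau$ if necessary, assume $\tau\le\ell\cdot\fav$, and fix $\sigma\in(w,\tau)$. Let the menu $N$ dominate $M$. By Proposition \ref{prop_ends}, $N\subseteq M$ and some $p\in M^-$ lies outside $N$.

Let $N_1:=\conv(N\cup M_{\ge\sigma})\subseteq M$. Then $p\notin N_1$, because a profile of $N_1$ that yields $w$ can place no weight on $M_{\ge\sigma}$. Moreover, $N_1\succeq M$. If $V(M,u)\ge\sigma$, this follows from (O1). If $V(M,u)<\sigma$, there are two cases. Either a maximizer of $u$ over $N_1$ lies in $M_{\ge\sigma}$, so that $V(N_1,u)\ge\sigma$, or all maximizers lie in $N$, so that $V(N_1,u)=V(N,u)\ge V(M,u)$.

Now define the closed set
\[D:=M'_{\ge\sigma}\cup(M'\cap N_1).\]
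It contains the same profiles as $N_1$ with $\ell\cdot\varphi\le\tau$. It is convex, since a segment joining a point of $D$ below level $\sigma$ to a point of $M'_{\ge\sigma}$ lies in $M'$ and crosses that level at a point of $N_1$.

To see that $D$ is a menu, fix $x$ and take $\varphi\in N(x)$ and $\varphi'\in M'(x)$. If $\ell\cdot\varphi\le\tau$, then $\varphi\in D(x)$. If $\ell\cdot\varphi'\ge\sigma$, then $\varphi'\in D(x)$. In the remaining case, both profiles lie in the convex set $M(x)$, and some mixture of them yields the learner exactly $\sigma$. That mixture belongs to $M'$ and hence to $D(x)$.

Finally, fix $u$. If $V(M',u)\ge\sigma$, then $V(D,u)=V(M',u)$ by (O1). If $V(M',u)<\sigma\le V(D,u)$, then $D$ is strictly better. If both payoffs are below $\sigma$, then (O2) gives
\[V(D,u)=V(N_1,u)\ge V(M,u)=V(M',u).\]
Hence, $D\succeq M'$. Since $p\in M'\setminus D$, Proposition \ref{prop_ends} shows that $D$ dominates $M'$.

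\subsection{Proof of Proposition \ref{prop_complete}}

By Proposition \ref{prop_ends}, it may be assumed that $\fav\in M$. Let $\mathcal{D}$ be the set of menus $N$ with $N\succeq M$. It contains $M$. A Hausdorff limit of menus is a menu, by compactness of $\Delta(B)$. The condition in Proposition \ref{prop_mono} is also preserved under Hausdorff limits. By the Blaschke selection theorem, $\mathcal{D}$ is therefore compact. Let $N\in\mathcal{D}$ minimize the integral of $h_N$ over the unit sphere, which is continuous in $N$. Any menu that dominates $N$ belongs to $\mathcal{D}$ and, by Proposition \ref{prop_ends}, is a proper subset of $N$. It would thus have a strictly smaller integral. So $N$ is Pareto optimal.

\subsection{Proof of Proposition \ref{prop_forced}}

For part 1, let $N\succeq M$ be a menu. By Proposition \ref{prop_ends}, $N\subseteq M$, so $N$ contains every forced profile. Being convex, it contains $M^-$. Hence, $N=M$.

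For the other two parts, let $p$ be an extreme point of $M^-$ that is not forced. Because $M^-$ is a face, $p$ is extreme in $M$. For all small $\varepsilon>0$, the compact set
\[X:=\{\varphi\in M:\|\varphi-p\|\ge\varepsilon\}\]
meets $M(x)$ for every $x$.

For part 2, suppose $p$ is not a limit of extreme points outside $M^-$. Take $\varepsilon$ so small that $X$ contains all of those extreme points. Then $N:=\conv X$ is a menu, and $p\notin N$ because $p$ is extreme. If $V(M,u)>w(M)$, then $u$ chooses an extreme point outside $M^-$, so $V(N,u)=V(M,u)$ by (O1). Otherwise, $V(N,u)\ge w(M)=V(M,u)$. Thus $N\succeq M$ and $N\ne M$, so $N$ dominates $M$.

For part 3, suppose $M^-=\{p\}$. Then $\sigma:=\min_{\varphi\in X}\ell\cdot\varphi>w(M)$. The set $N:=M_{\ge\sigma}$ contains $X$ and is therefore a menu. If $V(M,u)\ge\sigma$, then $V(N,u)=V(M,u)$ by (O1). Otherwise, $V(N,u)\ge\sigma>V(M,u)$. Again, $N$ dominates $M$.

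\subsection{Proof of Proposition \ref{prop_suff}}\label{app_suff}

Let $M$ be a no-regret menu and let $b\in\BR(x)$. Choose $x'$ with $\BR(x')=\{b\}$, and let $x_\varepsilon:=(1-\varepsilon)x+\varepsilon x'$ for $\varepsilon\in(0,1)$. Then $\BR(x_\varepsilon)=\{b\}$, so $M\subseteq\NR$ implies $M(x_\varepsilon)=\{x_\varepsilon\otimes b\}$. Letting $\varepsilon\to0$ shows that $x\otimes b$ belongs to $M$ and is forced. In particular, $\fav\in\NSR\subseteq M$. Every extreme point of $\NSR^-$ has the form $x\otimes b$ with $b\in\BR(x)$. So, if $M^-=\NSR^-$, part 1 of Proposition \ref{prop_forced} applies.

For the second claim, let $M$ be any no-regret menu and define
\[M_\varepsilon:=\conv\left(\NSR\cup\left((1-\varepsilon)M+\varepsilon\fav\right)\right)\subseteq M.\]
This is a no-regret menu, and it converges to $M$ as $\varepsilon\to0$. Every profile in $(1-\varepsilon)M+\varepsilon\fav$ yields strictly more than $v$. Hence, $M_\varepsilon^-=\NSR^-$, and $M_\varepsilon$ is Pareto optimal.

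\subsection{Proof of Proposition \ref{prop_faces}}\label{app_faces}

Write $F:=\NR^-$, $G:=\NSR^-$, and $K:=\conv(G\cup Q)$. Normalize $\ell$ by a positive affine transformation so that $v=0$ and $\ell\cdot\fav=1$. The proof first establishes two facts about $F$ and $K$, then constructs the menu, and finally shows that it is Pareto optimal.

\subsubsection{Preliminaries}

Fix $\varphi\in F\setminus G$ and let $x:=x_\varphi$. Then $x$ is a minimax strategy, and $x\otimes b\in G$ for each $b\in\BR(x)$. The profile $\varphi$ is not a product, since $x\otimes y\in F$ requires $y$ to be supported on $\BR(x)$ and so implies $x\otimes y\in G$. In particular, $x$ is not pure.

First, some vertex of $K$ lies in $G$. Take $b\in\BR(x)$. The profile $\varphi$ places positive probability on some pair $(a,b')$ with $b'\ne b$. The probability of this pair is a linear function that is non-negative on $F$, positive at $\varphi$, and zero at $x\otimes b\in K$. It is thus positive on the relative interior of $F$, and hence on $Q$. The face of $K$ on which it vanishes is non-empty, and the vertices of that face lie in $G$.

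Second, $\dim F\ge2$. Suppose otherwise. Then $F$ lies on the line through $\varphi$ and $x\otimes b$, so all profiles in $F$ have marginal $x$. Hence, $x$ is the only minimax strategy. If $\BR(x)=\{b\}$, then $x$ is a strict local minimizer of the linear function $\ell(\cdot,b)$ on $\Delta(A)$, so $x$ is pure, a contradiction. If $\BR(x)$ has two elements, then the line contains two distinct products with marginal $x$. Every profile on the line is then a product, including $\varphi$, which is again a contradiction.

\subsubsection{Construction of the menu}

The edge graph of the polytope $K$ is connected. For each vertex $q$ of $K$, let $\rho(q)$ be the distance in this graph from $q$ to the set of vertices that lie in $G$. If $\rho(q)>0$, then $q\in Q$, so $q$ is in the relative interior of $F$. Let $Z$ be the closed unit ball of the linear space parallel to the affine hull of $F$. Choose $\delta>0$ such that $q+\delta\rho(q)z\in F$ for every vertex $q$ and every $z\in Z$. Define
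\[\psi_q(z):=(1-\|z\|^2)\left(q+\delta\rho(q)z\right)+\|z\|^2\fav,\qquad P_q:=\{\psi_q(z):z\in Z\},\]
and
\[M:=\conv\Big(\NSR\cup\bigcup_q P_q\Big).\]
The set $M$ is compact, convex, and semialgebraic. It lies between $\NSR$ and $\NR$, so it is a no-regret menu. Because $\ell\cdot\psi_q(z)=\|z\|^2$, its worst face is $K$.

\subsubsection{Pareto optimality}

Let $N\succeq M$ be a menu. By Proposition \ref{prop_ends}, it suffices to show that $N$ contains every vertex $q$ of $K$. The argument is by induction on $\rho(q)$. Since $N\subseteq M$, the menu $N$ has no regret and contains $\NSR$. This covers the vertices with $\rho(q)=0$.

Suppose $\rho(q)=k\ge1$. Let $q'$ be an adjacent vertex with $\rho(q')=k-1$, so that $q'\in N$ by the induction hypothesis. Choose a type $u$ that equals zero on the edge $[q',q]$, is negative on the rest of $K$, and is not constant on $F$. If $K\ne[q',q]$, any linear function exposing the edge will do after a constant is subtracted from all of its entries. If $K=[q',q]$, such a type exists because $\dim F\ge2$. Since $q'$ maximizes $u$ over $M^-=K$, part 2 of Proposition \ref{prop_ends} implies that $N$ contains a maximizer of $u_\tau:=u-\tau\ell$ over $M$ for every $\tau$. It remains to show that these maximizers converge to $q$ as $\tau\to\infty$.

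Let $\beta:=u\cdot\fav$ and take $\tau>\beta$. For $r\in\{q,q'\}$,
\begin{equation}\label{eq_tip}
u_\tau\cdot\psi_r(z)=(1-\|z\|^2)\,\delta\rho(r)\,(u\cdot z)-(\tau-\beta)\|z\|^2.
\end{equation}
Because $u$ is not constant on $F$, there are arbitrarily short multiples $z$ of a fixed vector in $Z$ with $u\cdot z>0$. So \eqref{eq_tip} is positive for $r=q$ and some $z$, and $h_M(u_\tau)>0$. For all large $\tau$, none of the following generators of $M$ attains this maximum.
\begin{enumerate}
\item \textit{Profiles in $\NSR$.} A vertex of $\NSR$ that lies in $G\subseteq K$ satisfies $u_\tau\cdot\varphi=u\cdot\varphi\le0$. The finitely many other vertices satisfy $\ell\cdot\varphi>0$, so $u_\tau\cdot\varphi<0$ for large $\tau$.
\item \textit{Profiles in $P_r$ with $r\notin\{q,q'\}$.} Since $u\cdot r<0$, there is an $\eta>0$ such that $u_\tau\cdot\psi_r(z)\le u\cdot\psi_r(z)<0$ whenever $\|z\|\le\eta$ and $\tau\ge0$. If $\|z\|\ge\eta$, then $\ell\cdot\psi_r(z)\ge\eta^2$, so $u_\tau\cdot\psi_r(z)<0$ for large $\tau$, uniformly in $z$.
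\item \textit{Profiles in $P_{q'}$.} If $u_\tau\cdot\psi_{q'}(z)>0$, then \eqref{eq_tip} gives $\|z\|<1$ and $u\cdot z>0$. Since $\rho(q)>\rho(q')$, it follows that $u_\tau\cdot\psi_q(z)>u_\tau\cdot\psi_{q'}(z)$.
\end{enumerate}
Hence, every maximizer of $u_\tau$ over $M$ is a convex combination of profiles $\psi_q(z)$ at which \eqref{eq_tip} is positive. For these profiles,
\[\|z\|\le\frac{\delta k\|u\|}{\tau-\beta}.\]
The maximizers therefore converge to $\psi_q(0)=q$. Since $N$ is closed, $q\in N$, which completes the induction.

\subsection{Proof of Proposition \ref{prop_generic}}

Let $x^*$ be the minimax strategy, and let $k\ge2$ be the size of its support. The set $\Psi$ of profiles with marginal $x^*$ is a product of simplices and has dimension $k(|B|-1)$. Because $x^*$ is the only minimax strategy,
\[\NR^-=\{\varphi\in\Psi:\ell\cdot\varphi=v\}\quad\text{and}\quad\NSR^-\subseteq\{x^*\otimes y:y\in\Delta(B)\}.\]
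As in Appendix \ref{app_faces}, a unique minimax strategy with a unique best reply must be pure. So $x^*$ has two distinct best replies, $b_1$ and $b_2$.

Suppose first that $\ell(a,b_1)=\ell(a,b_2)$ for every $a$ in the support of $x^*$. Answering one such action with $b_1$ and the others with $b_2$ then gives a profile in $\NR^-$ that is not a product.

Otherwise, answering each action with the better of $b_1$ and $b_2$ yields strictly more than $v$, and answering with the worse yields strictly less. The hyperplane $\ell\cdot\varphi=v$ therefore meets the relative interior of $\Psi$, and
\[\dim\NR^-=k(|B|-1)-1\ge2|B|-3>|B|-1\ge\dim\NSR^-.\]
In both cases, $\NR^-\ne\NSR^-$.

\begin{thebibliography}{99}

\bibitem[Abreu et al.(1990)]{APS90}
Abreu, D., D. Pearce, and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \textit{Econometrica} 58(5), 1041--1063.

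\bibitem[Arunachaleswaran et al.(2024)]{ACS24}
Arunachaleswaran, E. R., N. Collina, and J. Schneider (2024). Pareto-optimal algorithms for learning in games. \textit{Proceedings of the 25th ACM Conference on Economics and Computation}. arXiv:2402.09549.

\bibitem[Arunachaleswaran et al.(2025a)]{ACMMSS25}
Arunachaleswaran, E. R., N. Collina, Y. Mansour, M. Mohri, J. Schneider, and B. Sivan (2025a). Swap regret and correlated equilibria beyond normal-form games. \textit{Proceedings of the 26th ACM Conference on Economics and Computation}, 130--157.

\bibitem[Arunachaleswaran et al.(2025b)]{ACS25}
Arunachaleswaran, E. R., N. Collina, and J. Schneider (2025b). Learning to play against unknown opponents. arXiv:2412.18297.

\bibitem[Blackwell(1956)]{Blackwell56}
Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \textit{Pacific Journal of Mathematics} 6(1), 1--8.

\bibitem[Bohnenblust et al.(1950)]{BKS50}
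Bohnenblust, H. F., S. Karlin, and L. S. Shapley (1950). Solutions of discrete, two-person games. In \textit{Contributions to the Theory of Games}, Volume I, 51--72. Princeton University Press.

\bibitem[Braverman et al.(2018)]{BMSW18}
Braverman, M., J. Mao, J. Schneider, and S. M. Weinberg (2018). Selling to a no-regret buyer. \textit{Proceedings of the 19th ACM Conference on Economics and Computation}.

\bibitem[Deng et al.(2019)]{DSS19}
Deng, Y., J. Schneider, and B. Sivan (2019). Strategizing against no-regret learners. \textit{Advances in Neural Information Processing Systems} 32.

\bibitem[Kleiner(2022)]{Kleiner22}
Kleiner, A. (2022). Optimal delegation in a multidimensional world. arXiv:2208.11835.

\bibitem[Manelli and Vincent(2007)]{MV07}
Manelli, A. M. and D. R. Vincent (2007). Multidimensional mechanism design: Revenue maximization and the multiple-good monopoly. \textit{Journal of Economic Theory} 137(1), 153--185.

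\bibitem[Milgrom and Segal(2002)]{MS02}
Milgrom, P. and I. Segal (2002). Envelope theorems for arbitrary choice sets. \textit{Econometrica} 70(2), 583--601.

\bibitem[Rochet(1987)]{Rochet87}
Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \textit{Journal of Mathematical Economics} 16(2), 191--200.

\bibitem[Rockafellar(1970)]{Rockafellar70}
Rockafellar, R. T. (1970). \textit{Convex Analysis}. Princeton University Press.

\end{thebibliography}

\end{document}
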